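\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,comma]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\setenumerate[1]{label={(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
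\newcommand{\dd}{\mathsf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Exact and optimal inference for non-stationary processes with unknown means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative central limit theorems approximate non-stationary empirical processes by sequences of Gaussian processes. To use them for inference, one must separate the noise from an unknown, time-varying mean. We determine the cost of this separation. The low-frequency cosine coefficients of the uncentered data are shown to be distributed like the convolution of the approximating Gaussian law with the empirical law $\nu$ of the cosine coefficients of the mean. Their quantiles give confidence bands that are valid for every mean and asymptotically exact under unknown trends, breaks and seasonality. Among all bands that are valid for every mean, the minimax radius is determined by the Gaussian factors of the convolution, and one band attains it for all $\nu$ at once. For a real-valued series with long-run variance $\sigma^2$, the optimal half-length is $z_{1-\alpha/2}\{(\sigma^2+v(\nu))/n\}^{1/2}$, where $v(\nu)$ is the variance of the largest Gaussian factor of $\nu$. Exact inference is therefore possible if and only if $\nu$ has no Gaussian factor. This includes means that cannot be estimated consistently.
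\end{abstract}

\tableofcontents

\section{Introduction}

We consider confidence bands for the average mean of a non-stationary triangular array. Let $Y_{n,1},\dots,Y_{n,n}\in\ell^\infty(T)$ be weakly dependent stochastic processes with mean functions $\mu_{n,i}=\E[Y_{n,i}]$. Covering $\bar\mu_n=n^{-1}\sum_i\mu_{n,i}$ uniformly over $T$ amounts to bounding the supremum of
\[
\G_n=\sqrt n\,(\bar Y_n-\bar\mu_n),\qquad \bar Y_n=\frac1n\sum_{i=1}^nY_{n,i}.
\]
Averaged distribution functions and smoothed trends are the standard examples. Neither the means nor the covariances are assumed to vary slowly or to converge.

\citet{PN} showed that a distribution theory exists in this generality. Under moment, mixing and entropy conditions, $\G_n$ is approximated by Gaussian processes whose laws $\gamma_n$ may drift with $n$. It remains to estimate $\gamma_n$, and here the means intervene. A centered random series cannot be told from a deterministic series that equals one of its realizations, so no method is consistent for all means. Palm and Nagler identify this as a fundamental limitation of non-stationary inference. It leaves two questions. For which means is exact inference possible? And when it is not, how wide must a valid band be?

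A linear trend $\mu_{n,i}=i/n$ shows what can be gained. Its $k$-th orthonormal cosine coefficient is $O(\sqrt n/k^2)$, and the first has exact order $\sqrt n$. If the long-run variance is estimated by averaging the first $K=o(n)$ squared coefficients of the data, the trend adds a bias of order $n/K\to\infty$. Yet for $K\gg n^{1/4}$ almost all of these coefficients are practically free of the trend, and their quantiles are not affected. The information lies in the \emph{distribution} of the coefficients, and it is lost by passing to their second moment.

\paragraph*{Existing approaches}
Heterogeneous means are known to inflate bootstrap variances, for independent data \citep{Liu} and for dependent data \citep{GW}. One remedy is to impose structure, such as almost periodicity \citep{Syn}, or enough regularity to remove the mean by differencing or smoothing \citep{Chan,Casini}. The multiplier bootstrap of \citet{PN} is consistent when the mean is estimated accurately enough. Otherwise it is conservative, and its coverage can tend to one (their Propositions 4.4--4.6). See \citet{NBP} for an online bootstrap for smoothed trends.

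Another remedy is to accept a conservative answer and make it as small as possible. \citet{Yap} allows arbitrary means, shows that no quadratic variance estimator is uniformly consistent, and finds optimal conservative estimators within the quadratic class. We optimize over all procedures, and the answer is different. Every conservative quadratic estimator is biased by some sinusoid (Remark~\ref{rem:quad}), whereas our bands are exact for all sinusoids.

We use several ideas from other settings. Cosine coefficients are a standard tool for long-run variance estimation \citep{Muller,LLSW}. \citet{SR} uses Fourier coefficients as replicates of statistics of stationary series, and \citet{ML} use medians to separate a noise spectrum from peaks. The empirical distribution of the Fourier coefficients of independent variables was studied by \citet{FL}. That a signal without Gaussian component identifies the noise level is known in deconvolution and in the Gaussian sequence model \citep{Matias,BM,SVB,Kotekal}. Maximizing a semicontinuous functional over a confidence set follows \citet{Donoho}, and grouping parameter sequences by their empirical law follows \citet{Robbins}.

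\paragraph*{Contribution 1: A relative convolution theorem}
Let $\wh\rho_n$ and $\nu_n$ be the empirical laws of the first $K$ cosine coefficients of the data and of the means, where $K\to\infty$ and $K/n\to0$. We show that
\[
\wh\rho_n\approx\gamma_n*\nu_n
\]
in $\ell^\infty(T)$, with no condition on the means (Theorem~\ref{thm:conv}). The covariances may be so irregular that some coefficients have the wrong variance or are strongly correlated. We show that this happens only for a vanishing fraction of the frequencies.

\paragraph*{Contribution 2: A bootstrap without centering}
Quantiles of $\wh\rho_n$ give bands that are valid for every mean. This bootstrap is consistent if and only if $\nu_n\to\delta_0$ (Theorem~\ref{thm:boot}). The condition allows trends, a growing number of breaks, and seasonal components with unknown frequencies and changing amplitudes. None of these has to be modeled or estimated.

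\paragraph*{Contribution 3: The efficiency bound and its attainment}
Our main results give the smallest radius that a valid band can have, and a band that attains it (Theorems~\ref{thm:lower} and~\ref{thm:upper}). For a sub-probability measure $\nu$ on $\R$, let $v(\nu)$ be the supremum of all $v\ge0$ such that $\nu=\Ncal(0,v)*\nu'$ for some measure $\nu'$. For real-valued series the results read as follows (Corollary~\ref{cor:real}).

\begin{theorem*}
Suppose that the centered observations have bounded $p$-th moments, $p>2$, that their $\beta$-mixing coefficients are $O(m^{-\varrho})$ with $\varrho>p/(p-2)$, and that $\sigma_n^2=\var[\G_n]$ stays away from zero. There is an interval, not depending on $p$ or $\varrho$, with asymptotic coverage at least $1-\alpha$ for all means. If $\sigma_n^2\to\sigma^2$ and $\nu_n\to\nu$ vaguely, its half-length is at most
\[
z_{1-\alpha/2}\sqrt{\frac{\sigma^2+v(\nu)}{n}}+o_P(n^{-1/2}).
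\]
For no pair $(\sigma^2,\nu)$ can an interval that is valid for all means improve on this constant, even under Gaussian white noise.
\end{theorem*}

Both convergence conditions always hold along subsequences. The ambiguity between signal and noise thus costs exactly the Gaussian factor of $\nu$. Whether the mean can be estimated is a different question: there are means that cannot be estimated and cost nothing.

\paragraph*{Summary and outline}
Section~\ref{sec:conv} states the assumptions and the convolution theorem. Section~\ref{sec:boot} treats the bootstrap, Section~\ref{sec:opt} the efficiency bound, and Section~\ref{sec:appl} two applications. The proofs are in the appendices.

\section{Cosine coefficients and relative CLTs}\label{sec:conv}

\subsection{Background and notation}

We use weak convergence and outer expectations as in \citet{VdV}, cited as VdV. The symbol $o_P$ refers to outer probability, and coverage refers to inner probability. Constants $c,C>0$ may change between occurrences.

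Let $(T,d)$ be a totally bounded semi-metric space, $\|\cdot\|$ the norm of $\ell^\infty(T)$, and $\U$ the separable subspace of uniformly $d$-continuous functions. All measures on $\ell^\infty(T)$ are tight Borel measures of mass at most one, and $\rho h=\int h\,d\rho$. The class $\BL_1$ consists of the $1$-Lipschitz functions bounded by one. We say that $\rho_n\to\rho$ \emph{vaguely} if $\rho_nh\to\rho h$ for all $h\in\BL_1$ with bounded support. Mass may escape to infinity under this convergence.

Let $\Gcal$ be the set of centered Gaussian laws on $\ell^\infty(T)$, and fix $\alpha\in(0,1)$. For $\gamma\in\Gcal$ put
\[
F_\gamma(r)=\gamma(\|x\|\le r),\qquad q(\gamma)=\inf\{r\ge0: F_\gamma(r)\ge1-\alpha\}.
\]

\begin{definition}[\citealp{PN}, Section 2]
A sequence of centered processes satisfies a \emph{relative CLT} if there are tight centered Gaussian processes with the same covariances such that every subsequence has a further subsequence along which both sequences converge weakly to the same tight law.
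\end{definition}

The limit along such a subsequence is centered Gaussian, and the covariances converge to those of the limit.

\subsection{Non-stationary time series}

Let the $Y_{n,i}$ have bounded sample paths and bounded mean functions, and write $\xi_{n,i}=Y_{n,i}-\mu_{n,i}$. For an array of constants $u=(u_{n,i})$ let $\G_n^u=n^{-1/2}\sum_iu_{n,i}\xi_{n,i}$. We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item For all $s,t\in T$ there is a summable sequence $\psi_{s,t}$ such that
\[
|\cov[\xi_{n,i}(s),\xi_{n,j}(t)]|\le\psi_{s,t}(|i-j|)\quad\text{for all }n,i,j.
\]
\item For all uniformly bounded arrays $u$ and $v$, the pair $(\G_n^u,\G_n^v)$ satisfies a relative CLT, and its limit points are concentrated on $\U\times\U$.
\item $\liminf_n\sup_{t\in T}\var[\G_n(t)]>0$.
\end{enumerate}
These conditions involve only the centered array. Let $\gamma_n\in\Gcal$ be the law with the covariances of $\G_n$. An oracle that knows $\gamma_n$ would use the band $\bar Y_n\pm q(\gamma_n)/\sqrt n$.

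\begin{proposition}\label{prop:mix}
Let $p>2$, and let the $\beta$-mixing coefficients of the observations satisfy $\sup_n\beta_n(m)\le Cm^{-\varrho}$. Then (A1) and (A2) hold in each of the following cases.
\begin{enumerate}
\item $T$ is finite, $\sup_{n,i}\E\|\xi_{n,i}\|^p<\infty$ and $\varrho>p/(p-2)$.
\item $T=S\times\Fcal$ and $Y_{n,i}(s,f)=w_{n,i}(s)f(X_{n,i})$ for observations $X_{n,i}$ in a Polish space, $\varrho>2p(p-1)/(p-2)^2$, and:
\begin{itemize}
\item $\Fcal$ has an envelope $F$ with $\sup_{n,i}\E[F(X_{n,i})^p]<\infty$;
\item $\int_0^\infty\sqrt{\ln N_{[\,]}(\eps,\Fcal,\|\cdot\|_{p,\infty})}\,d\eps<\infty$, where $\|f\|_{p,\infty}^p=\sup_nn^{-1}\sum_i\E|f(X_{n,i})|^p$;
\item the weights are uniformly bounded, and the bracketing integrals of the class $\{i\mapsto w_{n,i}(s):s\in S\}$ in the normalized $\ell_p$-norm are finite, and tend to zero over $[0,\delta_n]$ whenever $\delta_n\downarrow0$;
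\item the semi-metrics $d_n^w$ that this norm induces on $S$ satisfy $\sup_{d^w(s,s')<\delta_n}d_n^w(s,s')\to0$ whenever $\delta_n\downarrow0$, for some totally bounded semi-metric $d^w$.
\end{itemize}
In this case $d((s,f),(s',f'))=d^w(s,s')+\|f-f'\|_{p,\infty}$.
\end{enumerate}
\end{proposition}

The conditions in (ii) are those of Theorem 3.7 of \citet{PN}, which concludes that $\G_n$ satisfies a relative CLT. Our results therefore apply wherever that theorem does, subject only to the non-degeneracy condition (A3).

\subsection{A relative convolution theorem}

Let $\lambda_k=\pi k/n$, $c_0(i)=1$, and $c_k(i)=\sqrt2\cos(\lambda_k(i-\tfrac12))$ for $1\le k<n$. The vectors $c_k/\sqrt n$ form an orthonormal basis of $\R^n$. The cosine coefficients of the data are
\[
D_{n,k}=\frac1{\sqrt n}\sum_{i=1}^nc_k(i)Y_{n,i}=\G_{n,k}+b_{n,k},
\]
where $\G_{n,k}=\G_n^{c_k}$ and $b_{n,k}=n^{-1/2}\sum_ic_k(i)\mu_{n,i}$. Throughout, $K=K_n\to\infty$ and $K/n\to0$. Put
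\[
\wh\rho_n=\frac1K\sum_{k=1}^K\delta_{D_{n,k}},\qquad \nu_n=\frac1K\sum_{k=1}^K\delta_{b_{n,k}}.
\]
We call $\nu_n$ the \emph{coefficient law} of the mean. The approximation error is measured by
\[
\Delta_n=\sup_{h_1,\dots,h_K\in\BL_1}\E^*\Bigl|\frac1K\sum_{k=1}^K\bigl(h_k(\G_{n,k})-\gamma_nh_k\bigr)\Bigr|,
\]
which depends only on the centered array.

\begin{theorem}[Relative convolution theorem]\label{thm:conv}
Under (A1) and (A2), $\Delta_n\to0$. For every array of means,
\begin{equation}\label{eq:conv}
\sup_{h\in\BL_1}\E^*\bigl|\wh\rho_nh-(\gamma_n*\nu_n)h\bigr|\le\Delta_n .
\end{equation}
In case (i) of Proposition~\ref{prop:mix}, $\Delta_n=O(\min\{K,n/K\}^{-c})$ for some $c>0$.
\end{theorem}

\begin{proof}
Appendix~\ref{app:conv}.
\end{proof}

\section{Bootstrap inference without centering}\label{sec:boot}

\subsection{Validity and consistency}

The \emph{cosine bootstrap} treats $D_{n,1},\dots,D_{n,K}$ as replicates of $\G_n$. It is a multiplier bootstrap with multipliers $c_k(i)$ and a uniformly drawn $k$, applied to the uncentered data. Let $\wh q_n$ be the $\lceil(1-\alpha)K\rceil$-th smallest of the norms $\|D_{n,k}\|$. The band is $\bar Y_n\pm\wh q_n/\sqrt n$.

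\begin{theorem}\label{thm:boot}
Assume (A1)--(A3).
\begin{enumerate}
\item For every array of means, $\wh q_n\ge q(\gamma_n)-o_P(1)$ and
\[
\liminf_{n\to\infty}\Pr_*(\|\G_n\|\le\wh q_n)\ge1-\alpha .
\]
\item The bootstrap is consistent, meaning $\sup_{h\in\BL_1}|\wh\rho_nh-\gamma_nh|=o_P(1)$, if and only if $\nu_n\to\delta_0$ weakly. In that case $\wh q_n=q(\gamma_n)+o_P(1)$ and the coverage tends to $1-\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Appendix~\ref{app:boot}.
\end{proof}

Since (i) holds for every array of means, it holds uniformly in the means. The condition in (ii) says that most of the $b_{n,k}$ are small. The others may be arbitrarily large.

\subsection{Trends, breaks and seasonality}

For a sequence $a_1,\dots,a_n$ put $a_0=a_{n+1}=0$ and $\nabla a_j=a_j-a_{j-1}$, $1\le j\le n+1$. Let $H$ be any complex Hilbert space of functions on $T$ with $\|\cdot\|\le\|\cdot\|_H$.

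\begin{proposition}\label{prop:means}
\begin{enumerate}
\item Let $\mu_{n,j}=\operatorname{Re}\sum_{l=1}^Le^{\ii\omega_{n,l}j}a_{n,l,j}$, with $L$ fixed, arbitrary real frequencies $\omega_{n,l}$, and bounded complex functions $a_{n,l,j}$ on $T$. Then $\nu_n\to\delta_0$, provided each $l$ satisfies one of
\[
\sup_{t\in T}\sum_j|\nabla a_{n,l,j}(t)|=o(K/\sqrt n),\qquad \sum_j\|\nabla a_{n,l,j}\|_H^2=o(K^3/n^2).
\]
\item Let $\mu_{n,j}=\mu_j$ be a bounded real sequence with $n^{-1}\sum_{j\le n}\mu_j\mu_{j+m}\to\int e^{\ii m\lambda}\,M(d\lambda)$ for all $m\ge0$, where $M$ is a singular measure on the circle. Then $\nu_n\to\delta_0$ whenever $K/n\to0$ slowly enough.
\end{enumerate}
\end{proposition}

In (i), a term with frequency zero is a trend, and jumps of the amplitudes are breaks. Part (ii) covers every almost periodic sequence, even with infinitely many frequencies.

\begin{remark}[Quadratic estimators]\label{rem:quad}
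Let the data $Y=(Y_{n,i})_{i}$ be real-valued, and let $Y^\top A_nY$ estimate $\var[\G_n]$. If it is conservative in expectation under centered white noise, then $\operatorname{tr}A_n\ge1$. Take $\mu_j=a\sqrt2\cos(\omega j+\phi)$. Averaging over $(\omega,\phi)\in[0,2\pi]^2$ turns $\mu\mu^\top$ into $a^2I$. Hence some such sinusoid adds a bias $\mu^\top A_n\mu\ge a^2$. The cosine bootstrap with $K/\sqrt n\to\infty$ is consistent uniformly in $(\omega,\phi)$.
\end{remark}

\begin{remark}[Preliminary centering]
An estimate of the mean can still be used. Let $T$ be finite, and let $\sum_i\|\wh m_{n,i}-m_{n,i}\|^2=o_P(K)$ for estimators $\wh m_{n,i}$ and some constants $m_{n,i}$. By Bessel's inequality, subtracting $\wh m_{n,i}$ rather than $m_{n,i}$ changes the replicates by $o_P(1)$ in mean square over $k$. Theorem~\ref{thm:boot} then applies to replicates computed from the residuals, with $\nu_n$ the coefficient law of $\mu_{n,i}-m_{n,i}$.
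\end{remark}

\section{Optimal inference}\label{sec:opt}

When $\nu_n$ does not collapse to $\delta_0$, the bootstrap approximates $\gamma_n*\nu_n$ instead of $\gamma_n$. We now ask how much of $\nu_n$ can be removed.

\subsection{The efficiency bound}

\begin{definition}
A law $\gamma'\in\Gcal$ on $\U$ is a \emph{Gaussian factor} of a measure $\rho$ on $\U$ if $\rho=\gamma'*\nu'$ for some measure $\nu'$ on $\U$. Put
\[
q^*(\rho)=\sup\{q(\gamma'):\gamma'\text{ is a Gaussian factor of }\rho\}.
\]
\end{definition}

Always $q^*(\gamma*\nu)\ge q(\gamma)$, and $q^*(0)=\infty$. Saying that a measure has no Gaussian factor means that it has none except $\delta_0$.

We prove the lower bound in the Gaussian submodel. For $\gamma\in\Gcal$ on $\U$ and $\mu\in\U^n$, let $\Pr_{\gamma,\mu}$ be the law of $(\mu_i+Z_i)_{i\le n}$, where the $Z_i$ are independent with law $\gamma$. A \emph{band} is a sequence of Borel maps $(\wh\theta_n,\wh r_n):\U^n\to\U\times[0,\infty]$. Its center $\wh\theta_n$ need not be $\bar Y_n$. It is \emph{honest} if, for every $\gamma'\in\Gcal\setminus\{\delta_0\}$ on $\U$,
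\[
\liminf_{n\to\infty}\inf_{\mu\in\U^n}\Pr_{\gamma',\mu}\bigl(\sqrt n\,\|\wh\theta_n-\bar\mu\|\le\wh r_n\bigr)\ge1-\alpha .
\]

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\gamma\in\Gcal\setminus\{\delta_0\}$ and $\nu$ be measures on $\U$, and let $0\le r<q^*(\gamma*\nu)$. For every honest band there are means $\mu_n\in\U^n$ with $\nu_n\to\nu$ vaguely and
\[
\liminf_{n\to\infty}\Pr_{\gamma,\mu_n}(\wh r_n>r)>0 .
\]
For real-valued data, also $\liminf_n\E_{\gamma,\mu_n}[\wh r_n]\ge r$.
\end{theorem}

\begin{proof}
Appendix~\ref{app:opt}.
\end{proof}

Some grouping of the means is unavoidable in such a bound, because a band can be tailored to any single mean by subtracting it. Theorem~\ref{thm:lower} groups the means by their limiting coefficient law.

\subsection{Attaining the bound}

Fix countable dense sets $T_0\subset T$ and $\U_0\subset\U$, with $0\in\U_0$. Let $\Acal$ be the set of rational linear combinations of evaluations at points of $T_0$, with coefficients of $\ell_1$-norm at most one. Let $h_1,h_2,\ldots\in\BL_1$ enumerate two types of test functions:
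\begin{enumerate}[label=(\Roman*)]
\item $h_{B,r}(x)=\min\{1,(r-\dist(x,B))_+\}$, for finite non-empty $B\subset\U_0$ and rational $r>0$;
\item $g\circ a$, where $a\in\Acal$ and $g$ is a function of the same form on $\R$, with $B\subset\mathbb Q$.
\end{enumerate}
Put $\dd(\rho,\rho')=\sum_j2^{-j}|\rho h_j-\rho'h_j|$. For a tolerance $\eps_n>0$, define
\[
\wt q_n=\min\Bigl\{\wh q_n,\ \sup\bigl\{q(\gamma'):\dd(\gamma'*\nu',\wh\rho_n)<\eps_n\bigr\}\Bigr\},
\]
where the supremum is over $\gamma'\in\Gcal$ and finitely supported probability measures $\nu'$. The supremum is the largest oracle radius that is compatible with the replicates.

\begin{theorem}[Upper bound]\label{thm:upper}
Assume (A1)--(A3), $\eps_n\to0$ and $\Delta_n/\eps_n\to0$.
\begin{enumerate}
\item For every array of means, $\wt q_n\ge q(\gamma_n)-o_P(1)$ and $\liminf_n\Pr_*(\|\G_n\|\le\wt q_n)\ge1-\alpha$.
\item Along every subsequence on which $\gamma_n\to\gamma$ weakly and $\nu_n\to\nu$ vaguely, with $\nu$ on $\U$,
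\[
\wt q_n\le q^*(\gamma*\nu)+o_P(1).
\]
The bound equals $q(\gamma)$ if no image of $\nu$ under a functional $a\in\Acal$ has a Gaussian factor. In particular this holds if $\nu\ne0$ has an atom or has bounded support.
\item If $\inf_{\eta>0}\liminf_n\nu_n(\|b\|\le\eta)>0$, then $\wt q_n=q(\gamma_n)+o_P(1)$ and the coverage tends to $1-\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Appendix~\ref{app:opt}.
\end{proof}

In the Gaussian submodel the $\G_{n,k}$ are independent with law $\gamma$, so $\Delta_n\le K^{-1/2}$. The supremum defining $\wt q_n$ is lower semicontinuous in the data, hence Borel. Thus $(\bar Y_n,\wt q_n)$ is honest when $\eps_n\sqrt K\to\infty$. Theorems~\ref{thm:lower} and~\ref{thm:upper} together show that it is minimax for all pairs $(\gamma,\nu)$ simultaneously. They also show that dependence and non-stationarity of the noise cost nothing beyond what is already contained in $\gamma$.

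\begin{corollary}\label{cor:real}
Let the data be real-valued, satisfy (A3) and Proposition~\ref{prop:mix}(i), and take $\eps_n=1/\log\min\{K,n/K\}$. The interval $\bar Y_n\pm\wt q_n/\sqrt n$ has asymptotic coverage at least $1-\alpha$ for all means. If $\var[\G_n]\to\sigma^2$ and $\nu_n\to\nu$ vaguely, then
\[
\wt q_n\le z_{1-\alpha/2}\sqrt{\sigma^2+v(\nu)}+o_P(1),
\]
and no honest interval satisfies this with a smaller constant for all such arrays. In particular, an honest interval can attain the oracle length for all arrays with limits $(\sigma^2,\nu)$ if and only if $v(\nu)=0$.
\end{corollary}

\begin{example}
Consider real-valued data.
\begin{enumerate}
\item Let $b_{n,k}=\pm1$ for all $k$, with arbitrary signs. Under Gaussian white noise each sign is seen once with fixed noise level, so the mean cannot be estimated consistently in mean square. Nevertheless $v(\nu)=0$, and $\wt q_n$ is exact.
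\item Let $b_{n,k}=0$ for an unknown one percent of the frequencies $k\le K$, and leave the others arbitrary. Then $\wt q_n$ is exact by Theorem~\ref{thm:upper}(iii), which gives the same conclusion for processes.
\item Let the means be independent draws from $\Ncal(0,v)$. Then $\nu_n\to\Ncal(0,v)$ in probability, and the bound charges the whole of $v$. This is the ambiguity between signal and noise described by \citet{PN}.
\end{enumerate}
\end{example}

The results also give sharp thresholds for classes defined in the time domain.

\begin{corollary}\label{cor:rough}
For real-valued data let $\mathcal M_n=\{\mu\in\R^n:\sum_{i<n}(\mu_{i+1}-\mu_i)^2\le V_n\}$, where $V_n\ge1$. If $V_n=o(n)$ and (A1)--(A3) hold, the cosine bootstrap with $K=\lceil n^{3/4}V_n^{1/4}\rceil$ is consistent for all $\mu_n\in\mathcal M_n$. If $V_n\ge5vn$ for some $v>0$, the means in Theorem~\ref{thm:lower} for $\nu=\Ncal(0,v)$ can be chosen in $\mathcal M_n$, so no honest interval attains the oracle length on $\mathcal M_n$.
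\end{corollary}

\subsection{Practical inference and scope}

The radius $\wh q_n$ requires only a discrete cosine transform and a quantile. It uses neither $d$ nor $\eps_n$, and it is the method to use for the means of Proposition~\ref{prop:means}. The radius $\wt q_n$ shows that the bound is attainable. It involves a Gaussian deconvolution, for which convergence can be logarithmically slow \citep{Matias}. All our results are first-order asymptotic.

For finite $T$, the tolerance in Corollary~\ref{cor:real} works for all arrays in Proposition~\ref{prop:mix}(i). For infinite $T$, $\wt q_n$ requires a known semi-metric $d$, and we have no explicit rate for $\Delta_n$. A common tolerance still exists for any model $(\mathcal P_n)$ in which every sequence of rows drawn from the $\mathcal P_n$ satisfies (A1) and (A2): applying Theorem~\ref{thm:conv} to nearly worst rows gives $\sup_{\mathcal P_n}\Delta_n\to0$.

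Finally, the lower bound concerns the model with unrestricted means. In special models that tie the covariance to the mean, narrower bands may exist.

\section{Applications}\label{sec:appl}

In this section $X_1,X_2,\dots$ is a real-valued series, $K=\lceil n/\log n\rceil$, and (A3) is assumed.

\subsection{Confidence bands for a smoothed trend}

Let $\phi$ be a twice continuously differentiable kernel supported on $[-1,1]$. Fix a bandwidth $\ell>0$ and put
\[
Y_{n,i}(s)=w_{n,i}(s)X_i,\qquad w_{n,i}(s)=\ell^{-1}\phi\bigl((i/n-s)/\ell\bigr),\qquad s\in[0,1].
\]
Then $\bar\mu_n$ is the smoothed trend studied in Section 5.1 of \citet{PN}. As in that paper, assume $\sup_i\E|X_i|^5<\infty$ and $\beta(m)=O(m^{-7})$. The weights are Lipschitz in $s$, so Proposition~\ref{prop:mix}(ii) applies, and the band $\bar Y_n\pm\wh q_n/\sqrt n$ is valid whatever the trend.

Now let $\E[X_j]=\operatorname{Re}\sum_{l\le L}e^{\ii\omega_lj}a_{l,j}$, with bounded amplitudes satisfying
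\[
\sum_{j<n}|a_{l,j+1}-a_{l,j}|^2=o(n/\log^3n).
\]
This allows a trend, seasonal cycles of unknown periods, and $o(n/\log^3n)$ breaks in each of them. In the Sobolev space $H=H^1[0,1]$, suitably normed, $\|w_{n,j}\|_H\le C$ and $\|w_{n,j+1}-w_{n,j}\|_H\le C/n$. The second condition of Proposition~\ref{prop:means}(i) follows. The band therefore has asymptotic coverage exactly $1-\alpha$ and the oracle width, of order $n^{-1/2}$. By comparison, the band in Corollary 5.2 of \citet{PN} is justified through their Proposition 4.6, under which $\sqrt n$ times the width diverges and the coverage tends to one.

\subsection{Confidence bands for a distribution function}

Let $Y_{n,i}(t)=\mathbf 1\{X_i\le t\}$, so that $\bar\mu_n$ is the average marginal distribution function. Suppose that all marginals are bounded by a multiple of one probability measure, and that $\beta(m)=O(m^{-\varrho})$ with $\varrho>2$. Proposition~\ref{prop:mix}(ii) applies with $p$ large, so the Kolmogorov--Smirnov-type band is valid for all such marginals.

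Suppose further that the marginals are periodic, with a fixed unknown period, between $o(\sqrt n/\log n)$ unknown change points. Expanding them in a discrete Fourier series over one period verifies the first condition of Proposition~\ref{prop:means}(i). The band is then asymptotically exact.

\appendix

\section{Proofs for the convolution theorem}\label{app:conv}

Fix $s,t\in T$ and write
\[
C_{kl}=C_{kl}(s,t)=\cov[\G_{n,k}(s),\G_{n,l}(t)],\qquad R=\sum_{m\in\mathbb Z}\psi_{s,t}(|m|).
\]
Note that $C_{00}$ is the covariance of $\G_n$.

\begin{lemma}\label{lem:cov}
Under (A1), $K^{-2}\sum_{k,l=1}^KC_{kl}^2\le R^2/K$ and
\[
\Bigl(\frac1K\sum_{k=1}^K(C_{kk}-C_{00})^2\Bigr)^{1/2}\le\frac{2R}{\sqrt K}+\sum_{m\in\mathbb Z}\psi_{s,t}(|m|)\min\{2,\lambda_K^2m^2\}.
\]
Both bounds tend to zero.
\end{lemma}

\begin{proof}
Let $\sigma_{ij}=\cov[\xi_{n,i}(s),\xi_{n,j}(t)]$. The matrix $(\sigma_{ij})$ has absolute row and column sums at most $R$, so its operator norm is at most $R$. The $C_{kl}$ are its entries in an orthonormal basis. Hence $\sum_lC_{kl}^2\le R^2$ for every $k$, which gives the first bound.

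For $k\ge1$ we have $c_k(i)c_k(j)=\cos(\lambda_k(i-j))+\cos(\lambda_k(i+j-1))$. Therefore
\[
C_{kk}-C_{00}=\frac1n\sum_{i,j}\sigma_{ij}\bigl(\cos(\lambda_k(i-j))-1\bigr)+\frac1n\sum_{m=1}^{2n-1}g_m\cos(\lambda_km),
\]
where $g_m=\sum_{i+j-1=m}\sigma_{ij}$ satisfies $|g_m|\le R$. For $k\le K$ the first term is bounded by the series in the statement, which tends to zero by dominated convergence. By Parseval's identity on $\mathbb Z/2n\mathbb Z$, the squares of the second term sum over $k$ to at most $n^{-2}\cdot2n\sum_mg_m^2\le4R^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Inequality \eqref{eq:conv} follows by taking $h_k=h(\cdot+b_{n,k})$. The rate is proved in the next subsection. To show $\Delta_n\to0$, we may pass to a subsequence on which $\gamma_n\to\gamma$ weakly, with $\gamma$ on $\U$. Then $C_{00}$ converges to the covariance of $\gamma$.

Enumerate $T_0^2$ as $(s_j,t_j)$, $j\ge1$, and put
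\[
e_n(k,l)=\sum_j2^{-j}\min\Bigl\{1,\ \bigl(|C_{kl}|+|C_{kk}-C_{00}|+|C_{ll}-C_{00}|\bigr)(s_j,t_j)\Bigr\}.
\]
By Lemma~\ref{lem:cov}, the average of $e_n$ over $\{1,\dots,K\}^2$ tends to zero. So there are sets $I_n\subset\{1,\dots,K\}^2$ with $|I_n|/K^2\to1$ and $\max_{I_n}e_n\to0$.

Take any $(k_n,l_n)\in I_n$ and apply (A2) with $u=c_{k_n}$ and $v=c_{l_n}$. Every limit point of $(\G_{n,k_n},\G_{n,l_n})$ is a centered Gaussian law on $\U\times\U$ whose covariances on $T_0$ are those of $\gamma\otimes\gamma$. The pair thus converges weakly to $\gamma\otimes\gamma$. Weak convergence to a tight limit is uniform over bounded Lipschitz classes (VdV, Section 1.12). Since $(k_n,l_n)$ was arbitrary,
\[
\max_{(k,l)\in I_n}\ \sup_{h,h'\in\BL_1}\Bigl|\E^*\bigl[(h(\G_{n,k})-\gamma h)(h'(\G_{n,l})-\gamma h')\bigr]\Bigr|\to0 .
\]
Outer expectation is subadditive. Expanding the square therefore gives, uniformly in $h_1,\dots,h_K\in\BL_1$,
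\begin{equation}\label{eq:square}
\E^*\Bigl(\frac1K\sum_{k=1}^K\bigl(h_k(\G_{n,k})-\gamma h_k\bigr)\Bigr)^2\le o(1)+4\Bigl(1-\frac{|I_n|}{K^2}\Bigr)\to0 .
\end{equation}
Together with $\sup_{h\in\BL_1}|\gamma_nh-\gamma h|\to0$, this proves $\Delta_n\to0$. \qed

\subsection{Proof of Proposition \ref{prop:mix} and of the rate}

We use Davydov's covariance inequality and Berbee's coupling lemma \citep[Chapters 1 and 5]{Rio}. The first states that $|\cov[U,V]|\le C\beta^{1-2/p}\|U\|_p\|V\|_p$ if the $\sigma$-fields of $U$ and $V$ have mixing coefficient $\beta$. It gives (A1) in both cases, with $\psi_{s,t}(m)=C(1+m)^{-1-c}$.

\emph{Case (i).} We show that $(\G_n^u,\G_n^v)$ is within $Cn^{-c}$ of the centered Gaussian law with the same covariances, in the bounded Lipschitz distance and uniformly over $u,v$ with a given bound. This implies (A2).

Since $\varrho>p/(p-2)$, there are $0<\theta_2<\theta_1<(p-2)/(2p-2)$ with $1-\theta_1-\varrho\theta_2<0$. Split $\{1,\dots,n\}$ into alternating long and short blocks of lengths $\lceil n^{\theta_1}\rceil$ and $\lceil n^{\theta_2}\rceil$, the last one possibly incomplete. By (A1), the short blocks contribute variance $O(n^{\theta_2-\theta_1})$. By Berbee's lemma, the contributions of the long blocks equal independent vectors $\zeta_j$ with the same marginal laws, outside an event of probability $O(n^{1-\theta_1-\varrho\theta_2})$. By (A1) again, the covariance matrix of $\sum_j\zeta_j$ differs from that of $(\G_n^u,\G_n^v)$ by $O(n^{-c})$. Moreover,
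\[
\sum_j\E|\zeta_j|^2\le C,\qquad \max_j\E|\zeta_j|^2\le Cn^{\theta_1-1},\qquad \sum_j\E|\zeta_j|^p\le Cn^{1+\theta_1(p-1)-p/2}\le Cn^{-c},
\]
where the last bound uses Minkowski's inequality.

Smooth $h\in\BL_1$ with a Gaussian kernel of scale $\delta\le1$, and replace the $\zeta_j$ one at a time by Gaussian vectors with the same covariances. Taylor's formula bounds the total error by
\[
C\delta+C\delta^{-2}\sum_j\Bigl(\E\min\{|\zeta_j|^2,|\zeta_j|^3\}+(\E|\zeta_j|^2)^{3/2}\Bigr).
\]
Use $\min\{x^2,x^3\}\le\eta x^2+\eta^{2-p}x^p$, and take $\eta$ and then $\delta$ to be small negative powers of $n$. The error is then $O(n^{-c})$. In fixed dimension, two centered Gaussian laws whose covariances differ by $e$ are within $C\sqrt e$ of each other. This proves the claim.

It follows that $(\G_{n,k},\G_{n,l})$ is within $C(n^{-c}+\sqrt{e_{kl}})$ of $\gamma_n\otimes\gamma_n$, where $e_{kl}$ is the largest difference between their covariances. By Lemma~\ref{lem:cov} and the polynomial decay of $\psi_{s,t}$, the average of $e_{kl}^2$ is $O(K^{-1}+(K/n)^c)$. Expanding the square as in \eqref{eq:square}, with $\gamma_n$ in place of $\gamma$, gives the rate in Theorem~\ref{thm:conv}.

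\emph{Case (ii).} On $S\times\{1,2\}$ define the weights $u_{n,i}w_{n,i}(s)$ and $v_{n,i}w_{n,i}(s)$. Multiplying a bracket by $u_{n,i}$, and exchanging its ends where $u_{n,i}<0$, enlarges it by at most a constant factor. The new weights therefore satisfy the same conditions as the old ones. Theorem 3.7 of \citet{PN} gives the relative CLT for $(\G_n^u,\G_n^v)$. Davydov's and Jensen's inequalities give
\[
\var[\G_n^u(s,f)-\G_n^u(s',f')]\le C\bigl(d_n^w(s,s')+\|f-f'\|_{p,\infty}\bigr)^2 .
\]
So the standard deviation semi-metric of every limit point is uniformly continuous with respect to $d$. A tight Gaussian process has paths that are uniformly continuous in its standard deviation semi-metric (VdV, Example 1.5.10). The limit points are thus concentrated on $\U\times\U$. \qed

\section{Proofs for the bootstrap}\label{app:boot}

This appendix and the next use the auxiliary results of Appendix~\ref{app:aux}. From \eqref{eq:conv},
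\begin{equation}\label{eq:dd}
\E^*\,\dd(\wh\rho_n,\gamma_n*\nu_n)\le\Delta_n .
\end{equation}

\subsection{Proof of Theorem \ref{thm:boot}}

It suffices to argue along subsequences on which $\G_n$ and $\gamma_n$ converge weakly to a law $\gamma$ on $\U$. By (A3), $\gamma\ne\delta_0$. Put $q=q(\gamma)$. By Lemma~\ref{lem:gauss}(ii), $q>0$ and $q(\gamma_n)\to q$.

(i) For $0<\eta<q/2$, choose a Lipschitz function $h$ with
\[
\mathbf 1\{\|x\|\le q-2\eta\}\le h(x)\le\mathbf 1\{\|x\|\le q-\eta\}.
\]
By \eqref{eq:conv} and Anderson's inequality,
\[
\wh\rho_n(\|x\|\le q-2\eta)\le(\gamma_n*\nu_n)h+o_P(1)\le F_{\gamma_n}(q-\eta)+o_P(1).
\]
The right side converges to $F_\gamma(q-\eta)<1-\alpha$. Hence $\wh q_n>q-2\eta$ with inner probability tending to one. The lower limit of the coverage is then at least $F_\gamma(q-2\eta)$. Let $\eta\to0$.

(ii) If $\nu_n\to\delta_0$, then $\gamma_n*\nu_n\to\gamma$ weakly, and \eqref{eq:dd} gives $\dd(\wh\rho_n,\gamma)=o_P(1)$. By Lemma~\ref{lem:test}, any probability measures $\rho_l$ with $\dd(\rho_l,\gamma)\to0$ converge weakly to $\gamma$. Their bounded Lipschitz distance to $\gamma$ then tends to zero, and the $(1-\alpha)$-quantiles of the norm tend to $q$. This yields consistency and $\wh q_n=q+o_P(1)$. The coverage tends to $F_\gamma(q)=1-\alpha$.

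Conversely, consistency and \eqref{eq:dd} give $\dd(\gamma_n*\nu_n,\gamma)\to0$. By Lemmas~\ref{lem:test} and~\ref{lem:factor}(iii), along a further subsequence $\nu_n\to\nu$ vaguely, with $\gamma*\nu=\gamma$. Gaussian characteristic functions do not vanish, so $\nu=\delta_0$. Vague convergence to a probability measure is weak convergence. \qed

\subsection{Proof of Proposition \ref{prop:means}}

(i) We drop the index $n$. Put
\[
A_l(\omega)=\sum_{j=1}^ne^{\ii\omega j}a_{l,j},\qquad B_l(\omega)=\sum_{j=1}^{n+1}e^{\ii\omega j}\nabla a_{l,j}=(1-e^{\ii\omega})A_l(\omega).
\]
Then $\|b_k\|\le n^{-1/2}\sum_l\sum_\pm\|A_l(\omega_l\pm\lambda_k)\|$. Fix $\eta\in(0,1)$. For all but $2L(\eta K+1)$ indices $k\le K$, every $\omega_l\pm\lambda_k$ is at distance at least $\eta K/n$ from $2\pi\mathbb Z$. For these $k$,
\[
\|b_k\|\le\frac{2\sqrt n}{\eta K}\sum_l\sum_\pm\|B_l(\omega_l\pm\lambda_k)\| .
\]
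Under the first condition, $\sup_\omega\|B_l(\omega)\|=o(K/\sqrt n)$. Under the second, Parseval's identity on $\mathbb Z/2n\mathbb Z$ gives
\[
\frac1K\sum_{k=1}^K\|B_l(\omega_l\pm\lambda_k)\|_H^2\le\frac{2n}K\sum_j\|\nabla a_{l,j}\|_H^2=o(K^2/n).
\]
In either case the average of $\|b_k\|$ over the retained indices tends to zero. Let $\eta\to0$.

(ii) Let $J_k=n^{-1}|\sum_{j\le n}\mu_je^{\ii\lambda_kj}|^2$, so that $b_{n,k}^2\le2J_k$. Put $M_n=(2n)^{-1}\sum_{k=0}^{2n-1}J_k\delta_{\lambda_k}$. For $0\le m<n$, its $m$-th Fourier coefficient is $n^{-1}\sum_{j\le n-m}\mu_j\mu_{j+m}$. Hence $M_n\to M$ weakly on the circle.

Since $M$ is singular, for every $\eta>0$ there is a finite union $O$ of open arcs, of total length below $\eta$, with $M(O^c)<\eta$. Then $\limsup_nM_n(O^c)\le\eta$. Splitting the frequencies according to whether $\lambda_k\in O$, we get
\[
\limsup_{n\to\infty}\theta_n\le\eta/\pi+4\eta,\qquad\text{where }\theta_n=\frac1n\sum_{k<n}\min\{1,b_{n,k}^2\}.
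\]
So $\theta_n\to0$, and $\nu_n\to\delta_0$ whenever $n\theta_n/K\to0$. \qed

\section{Proofs for optimal inference}\label{app:opt}

\subsection{Proof of Theorem \ref{thm:lower}}

Choose a factorization $\gamma*\nu=\gamma'*\nu'$ with $q(\gamma')>r$. The measures $\nu$ and $\nu'$ have the same mass $\kappa$. Let $x_n\in\U$ be the constant function $n$, and define the probability measures
\[
\pi_n=\nu+(1-\kappa)\,\gamma'*\delta_{x_n},\qquad \pi_n'=\nu'+(1-\kappa)\,\gamma*\delta_{x_n}.
\]
Then $\gamma*\pi_n=\gamma'*\pi_n'$.

\emph{Two explanations of the same data.} A mean vector $\mu\in\U^n$ is determined by its coefficients $b_0=\sqrt n\,\bar\mu,b_1,\dots,b_{n-1}$. Under $\Pr_{\gamma,\mu}$, the coefficients $D_0,\dots,D_{n-1}$ of the data are the $b_k$ plus independent draws from $\gamma$, by orthogonal invariance. Let $\tau=\tau_n\to\infty$, and let $U\sim\gamma$ and $U',W\sim\gamma'$ be independent. Define two priors with independent coefficients:
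\[
\begin{array}{lll}
\Pi_n:& b_0=U'+\tau W,& b_k\sim\pi_n\quad(k\ge1),\\[2pt]
\Pi_n':& b_0=U+\tau W,& b_k\sim\pi_n'\quad(k\ge1).
\end{array}
\]
The data have the same marginal law $Q_n$ under prior $\Pi_n$ with noise $\gamma$ as under prior $\Pi_n'$ with noise $\gamma'$.

\emph{Coverage under the second explanation.} Here $D_0=U+\tau W+Z'$ with $Z'\sim\gamma'$. Put $Z''=(W-\tau Z')/\sqrt{1+\tau^2}$. It has law $\gamma'$ and is independent of $(U,D_0,\dots,D_{n-1})$. Also
\[
\sqrt n\,\bar\mu=U+\frac{\tau^2}{1+\tau^2}(D_0-U)+\frac{\tau}{\sqrt{1+\tau^2}}Z''.
\]
Condition on $U$ and the data. By Anderson's inequality, the conditional coverage is at most $F_{\gamma'}(\wh r_n\sqrt{1+\tau^{-2}})$. Since $F_{\gamma'}$ is a continuous distribution function, this equals $F_{\gamma'}(\wh r_n)+o(1)$, uniformly in $\wh r_n$. Honesty for the noise law $\gamma'$ now gives
\[
\int\E_{\gamma,\mu}[F_{\gamma'}(\wh r_n)]\,\Pi_n(d\mu)=\E_{Q_n}[F_{\gamma'}(\wh r_n)]\ge1-\alpha-o(1).
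\]

\emph{Selecting the means.} Test functions of type (I) have bounded support, so $\pi_nh\to\nu h$ for each of them. By Chebyshev's inequality, $\nu_nh\to\nu h$ in $\Pi_n$-probability. There are countably many such $h$. Hence there are sets of means, of $\Pi_n$-probability tending to one, on which each of these convergences is uniform. We can choose $\mu_n$ in these sets with
\[
\E_{\gamma,\mu_n}[F_{\gamma'}(\wh r_n)]\ge1-\alpha-o(1).
\]
Lemma~\ref{lem:test} gives $\nu_n\to\nu$ vaguely. Since $F_{\gamma'}(\wh r_n)\le F_{\gamma'}(r)+\mathbf 1\{\wh r_n>r\}$,
\[
\liminf_{n\to\infty}\Pr_{\gamma,\mu_n}(\wh r_n>r)\ge1-\alpha-F_{\gamma'}(r)>0 .
\]
For real-valued data $F_{\gamma'}$ is concave on $[0,\infty)$, and Jensen's inequality gives $\liminf_n\E_{\gamma,\mu_n}[\wh r_n]\ge q(\gamma')>r$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

By \eqref{eq:dd} and Markov's inequality, $\dd(\wh\rho_n,\gamma_n*\nu_n)<\eps_n$ with inner probability tending to one. On this event,
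\begin{equation}\label{eq:sandwich}
\min\{\wh q_n,q(\gamma_n)\}\le\wt q_n\le\bar q_n:=\sup\{q(\gamma'):\dd(\gamma'*\nu',\gamma_n*\nu_n)<2\eps_n\}.
\end{equation}
The number $\bar q_n$ is deterministic.

(i) The first claim follows from \eqref{eq:sandwich} and Theorem~\ref{thm:boot}(i). The coverage bound follows as in the proof of that theorem.

For (ii) and (iii), choose $\gamma_n'\in\Gcal$ and finitely supported probability measures $\nu_n'$ with
\begin{equation}\label{eq:cand}
\dd(\gamma_n'*\nu_n',\gamma_n*\nu_n)<2\eps_n,\qquad q(\gamma_n')\ge\min\{\bar q_n,n\}-1/n .
\end{equation}
It suffices to bound the limit of $q(\gamma_n')$ along some further subsequence of any given subsequence. We write $\rho^a$ for the image of a measure $\rho$ under $a\in\Acal$.

(ii) We may assume $\nu\neq0$. By Lemma~\ref{lem:factor}(i), $\gamma_n*\nu_n\to\rho:=\gamma*\nu$ vaguely. By \eqref{eq:cand} and Lemma~\ref{lem:test}, $\gamma_n'*\nu_n'\to\rho$ vaguely as well. Take a compact $A\subset\U$ with $\rho(A)>0$. By Lemma~\ref{lem:test}, the hypothesis of Lemma~\ref{lem:factor}(ii) holds for this $A$. Parts (ii) and (iii) of that lemma show that a subsequence of $\gamma_n'$ converges weakly to a Gaussian factor $\gamma'$ of $\rho$. Along it, $q(\gamma_n')\to q(\gamma')\le q^*(\rho)$. This proves the bound.

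For the remaining claims, we use the following observation. Let $\chi,\chi'$ be finite measures on $\R$ and $\sigma'>\sigma\ge0$. Dividing characteristic functions shows that
\begin{equation}\label{eq:divide}
\Ncal(0,\sigma^2)*\chi=\Ncal(0,\sigma'^2)*\chi'\quad\Longleftrightarrow\quad\chi=\Ncal(0,\sigma'^2-\sigma^2)*\chi'.
\end{equation}
If $\chi\ne0$, the right side forces $\chi$ to be atomless with unbounded support.

Now let $\gamma*\nu=\gamma'*\nu'$, and suppose that no $\nu^a$ has a Gaussian factor. By \eqref{eq:divide}, the variance of every $a\in\Acal$ under $\gamma'$ is at most its variance under $\gamma$. Lemma~\ref{lem:gauss}(iv) gives $q(\gamma')\le q(\gamma)$. If $\nu$ has an atom or bounded support, so does every $\nu^a$.

(iii) Let $\kappa>0$ be the infimum in the statement, and pass to a subsequence on which $\gamma_n\to\gamma$. Choose a compact $A\subset\U$ with $\gamma(A)\ge1/2$. For every $\eta>0$, with $A^\eta$ the open $\eta$-neighborhood of $A$,
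\[
\liminf_n(\gamma_n*\nu_n)(A^\eta)\ge\liminf_n\gamma_n(A^{\eta/2})\,\nu_n(\|b\|\le\eta/2)\ge\kappa/2 .
\]
By \eqref{eq:cand} and Lemma~\ref{lem:test}, the same lower bound holds for $\gamma_n'*\nu_n'$. By Lemma~\ref{lem:factor}(ii), we may assume $\gamma_n'\to\gamma'$ weakly, with $\gamma'$ on $\U$.

Fix $a\in\Acal$. By Helly's theorem, along a further subsequence $\nu_n^a\to\chi$ and $(\nu_n')^a\to\chi'$ vaguely on $\R$. Here $\chi(\{0\})\ge\kappa$. Apply Lemmas~\ref{lem:factor}(i) and~\ref{lem:test} on $\R$, and use the test functions of type (II) in \eqref{eq:cand}. This gives $\gamma^a*\chi=(\gamma')^a*\chi'$. Since $\chi$ has an atom, \eqref{eq:divide} shows that the variance of $a$ under $\gamma'$ is at most its variance under $\gamma$.

This holds for every $a\in\Acal$, so $q(\gamma')\le q(\gamma)$ by Lemma~\ref{lem:gauss}(iv). Together with (i), we obtain $\wt q_n=q(\gamma)+o_P(1)$, and the coverage tends to $F_\gamma(q(\gamma))=1-\alpha$. \qed

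\subsection{Proofs of Corollaries \ref{cor:real} and \ref{cor:rough}}

For Corollary~\ref{cor:real}, the rate in Theorem~\ref{thm:conv} gives $\Delta_n/\eps_n\to0$. By \eqref{eq:divide},
\[
q^*\bigl(\Ncal(0,\sigma^2)*\nu\bigr)=z_{1-\alpha/2}\sqrt{\sigma^2+v(\nu)}.
\]
Apply Theorems~\ref{thm:lower} and~\ref{thm:upper}.

For Corollary~\ref{cor:rough}, the cosine basis diagonalizes the Laplacian of the path, so
\[
\sum_{i<n}(\mu_{i+1}-\mu_i)^2=\sum_{k=1}^{n-1}4\sin^2(\lambda_k/2)\,b_k^2 .
\]
Since $\sin(\lambda_k/2)\ge k/n$, every $\mu\in\mathcal M_n$ satisfies
\[
\nu_n(|b|>\eta)\le\eta+\frac{V_nn^2}{4\eta^4K^3}.
\]
For the stated $K$, the last term is $O((V_n/n)^{1/4})$, and Theorem~\ref{thm:boot} applies. For $\nu=\Ncal(0,v)$, the prior $\Pi_n$ satisfies $4\sum_{k\ge1}b_k^2\le5vn$ with probability tending to one. The means in the proof of Theorem~\ref{thm:lower} can therefore be selected in $\mathcal M_n$. \qed

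\section{Auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:gauss}
Let $\gamma\in\Gcal$, and let $\varphi$ be a continuous semi-norm on $\ell^\infty(T)$.
\begin{enumerate}
\item (Anderson's inequality.) $\gamma(\varphi(x+b)\le r)\le\gamma(\varphi(x)\le r)$ for all $b$ and $r$.
\item If $\gamma\ne\delta_0$, then $F_\gamma(0)=0$, and $F_\gamma$ is continuous and strictly increasing on $[0,\infty)$. The map $q$ is weakly continuous on $\Gcal$.
\item If $\gamma(\varphi\le r)\ge\kappa>0$, then $\gamma\varphi\le C_\kappa r$, where $C_\kappa$ depends only on $\kappa$.
\item If $\gamma,\gamma'\in\Gcal$ are on $\U$ and $\gamma'(a^2)\le\gamma(a^2)$ for all $a\in\Acal$, then $q(\gamma')\le q(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Anderson's inequality, log-concavity and Gaussian concentration, see \citet{Bog}.

(ii) The function $F_\gamma$ is positive on $(0,\infty)$ by (i) and tightness. It is log-concave, hence continuous there. If $\gamma\neq\delta_0$, some coordinate is a non-degenerate Gaussian variable, so $F_\gamma(0)=0$ and $F_\gamma<1$. If $F_\gamma$ were constant on an interval, log-concavity would keep it constant from there on, which is impossible. Continuity of $q$ follows, and is immediate at $\delta_0$.

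(iii) Every linear functional dominated by $\varphi$ lies in $[-r,r]$ with probability at least $\kappa$. Its standard deviation is therefore at most $r/\kappa$. If $\gamma\varphi>r$, Gaussian concentration gives $\kappa\le\exp(-\kappa^2(\gamma\varphi-r)^2/(2r^2))$. Solve for $\gamma\varphi$.

(iv) On each finite subset of $T_0$, the law $\gamma$ is the convolution of $\gamma'$ with another Gaussian law. Apply (i) and let the subset increase to $T_0$. This gives $F_\gamma\le F_{\gamma'}$.
\end{proof}

\begin{lemma}\label{lem:test}
Suppose that $\rho_lh-\rho_l'h\to0$ for all $h$ of type (I). Then, for every compact $A\subset\U$,
\[
\inf_{\eta>0}\liminf_l\rho_l(A^\eta)=\inf_{\eta>0}\liminf_l\rho_l'(A^\eta).
\]
If $\rho_l'=\rho$ is a fixed measure on $\U$, then $\rho_l\to\rho$ vaguely. The convergence is weak if $\rho$ is a probability measure.
\end{lemma}

\begin{proof}
Let $\eta,\theta\in(0,1)$. Choose a rational $0<r\le\eta/2$ and a finite set $B\subset\U_0$ within Hausdorff distance $\theta r/2$ of $A$. Then
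\[
(1-\theta)r\,\mathbf 1_{A^{\theta r/2}}\le h_{B,r}\le r\,\mathbf 1_{A^\eta}.
\]
Integrating and letting $\theta\to0$ proves the first claim, by symmetry.

If $\rho_l'=\rho$, inner regularity now gives $\liminf_l\rho_l(O)\ge\rho(O)$ for all open $O$. This is weak convergence if $\rho$ has mass one. In general it gives $\liminf_l\rho_lf\ge\rho f$ for bounded continuous $f\ge0$. Let $0\le h\le1$ be continuous with bounded support, and take an integer $R$ with $h\le h_{\{0\},R}$. Apply the last inequality to $h$ and to $h_{\{0\},R}-h$. Since $\rho_lh_{\{0\},R}\to\rho h_{\{0\},R}$, we get $\rho_lh\to\rho h$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\gamma_l\in\Gcal$, let $\nu_l$ be finitely supported probability measures, and put $\rho_l=\gamma_l*\nu_l$.
\begin{enumerate}
\item If $\gamma_l\to\gamma$ weakly and $\nu_l\to\nu$ vaguely, then $\rho_l\to\gamma*\nu$ vaguely.
\item If $\inf_{\eta>0}\liminf_l\rho_l(A^\eta)>0$ for some compact $A\subset\U$, then a subsequence of $\gamma_l$ converges weakly to a centered Gaussian law on $\U$.
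\item If $\gamma_l\to\gamma$ weakly and $\rho_l\to\rho$ vaguely, with $\gamma$ and $\rho$ on $\U$, then a subsequence of $\nu_l$ converges vaguely to a measure $\nu$ on $\U$, and $\rho=\gamma*\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class $\BL_1$ is invariant under translations, so $\rho_lh-(\gamma*\nu_l)h\to0$ for $h\in\BL_1$. If $h$ has bounded support, the function $b\mapsto\int h(x+b)\,\gamma(dx)$ is Lipschitz and vanishes as $\|b\|\to\infty$. It is thus a uniform limit of Lipschitz functions with bounded support, and $(\gamma*\nu_l)h\to(\gamma*\nu)h$.

For the other two parts, let $\omega_\delta(x)=\sup_{d(s,t)<\delta}|x(s)-x(t)|$. This is a $2$-Lipschitz semi-norm. We use the following criterion (VdV, Theorems 1.3.9 and 1.5.7, Addendum 1.5.8). If a sequence of laws is asymptotically bounded in probability and asymptotically uniformly $d$-equicontinuous in probability, then a subsequence converges weakly to a law on $\U$.

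(ii) Let $2\kappa$ be the infimum. Given $\eta>0$, choose $\delta$ with $\omega_\delta\le\eta$ on $A$. Then $\omega_\delta\le3\eta$ on $A^\eta$. By Anderson's inequality, for large $l$,
\[
\gamma_l(\omega_\delta\le3\eta)\ge\rho_l(\omega_\delta\le3\eta)\ge\kappa .
\]
Lemma~\ref{lem:gauss}(iii) gives $\limsup_l\gamma_l\omega_\delta\le3C_\kappa\eta$. The same argument bounds $\limsup_l\int\|x\|\,\gamma_l(dx)$. The criterion applies, and the limit has centered Gaussian marginals.

(iii) As in (i), $\gamma*\nu_l\to\rho$ vaguely. Fix $R,\eta>0$. For large $R'$ and all small $\delta$, we have $\gamma(\|x\|\le R',\,\omega_\delta(x)\le\eta)\ge1/2$. Hence
\begin{align*}
\limsup_l\nu_l\bigl(\|b\|\le R,\ \omega_\delta(b)\ge2\eta\bigr)
&\le2\limsup_l(\gamma*\nu_l)\bigl(\|x\|\le R+R',\ \omega_\delta(x)\ge\eta\bigr)\\
&\le2\rho(\omega_\delta\ge\eta),
\end{align*}
where the second step uses that the set is closed and bounded. The right side tends to zero as $\delta\to0$.

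For each integer $R$, the criterion therefore applies to the measures $h_{\{0\},R}\,d\nu_l$, completed to probability measures by an atom at zero. By a diagonal argument, there is a subsequence along which $h_{\{0\},R}\,d\nu_l$ converges weakly for every $R$. The limits for $R$ and for any larger integer agree on the open ball of radius $R-1$. They define a measure $\nu$ on $\U$ with $\nu_l\to\nu$ vaguely. Part (i) gives $\rho=\gamma*\nu$.
\end{proof}

\end{document}
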